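\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S^2}
\newcommand{\Ia}{\mathcal I_\alpha}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\DS}{\Delta_{S}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Charged drops with Willmore energy]{A short proof of the minimality of the ball for charged drops with Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldman, Novaga and Ruffini proved that, for small charge, balls are the only volume-constrained minimizers in $\R^3$ of an energy combining the perimeter, the Willmore energy and a Riesz capacitary term. We give a short and self-contained proof, valid for every Riesz exponent. It compares each competitor directly with the ball and needs no existence or regularity theory.
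\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Rayleigh's description \cite{Ray} of a conducting drop $E\subset\R^3$ with charge $Q$, surface tension and electrostatic repulsion compete through the energy
\[
P(E)+\frac{Q^2}{{\rm Cap}_2(E)}.
\]
However small $Q>0$ is, this energy has no minimizer at fixed volume \cite{GNR15}. Goldman, Novaga and Ruffini showed in \cite{GNR} that a bending term removes this defect: once the Willmore energy is added, weakly charged drops are round. The purpose of this note is to derive their theorem from a few integral identities and one test function.

\subsection{Notation and main results}
We write $A\les B$ if $A\le CB$, and $A=O(B)$ if $|A|\le CB$, where $C$ is a universal constant. In particular, $C$ never depends on the exponent $\alpha$ below. The hypothesis $A\ll1$ means that $A$ is smaller than a suitable universal positive constant. The closed ball of radius $r$ about the origin is $B_r$. On $\bS=\partial B_1$ we denote by $\nabla$ the gradient, by $\DS$ the Laplacian and by $\av{\phi}$ the mean value of $\phi$. Surface integrals are taken with respect to area.

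By a smooth set we mean the closure of a nonempty bounded open subset of $\R^3$ of class $C^2$, with no restriction on its topology. For such a set, and for $\alpha\in(0,3)$ and $\lambda,Q\ge0$, let
\[
\F_{\lambda,Q}(E)=\lambda P(E)+W(E)+Q^2\Ia(E),
\]
where
\begin{itemize}
\item $P(E)$ is the area of $\partial E$;
\item $W(E)=\frac14\int_{\partial E}H^2$ is the Willmore energy, $H$ being the sum of the principal curvatures, so that $W=4\pi$ for balls;
\item $\Ia(E)=1/{\rm Cap}_\alpha(E)$ is the minimum, among probability measures $\mu$ on $E$, of
\[
I_\alpha(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^{3-\alpha}}.
\]
\end{itemize}
The problem studied in \cite{GNR} is
\begin{equation}\label{eq:main}
\min\{\F_{\lambda,Q}(E)\,:\,E\text{ smooth},\ |E|=m\}.
\end{equation}
Its analogue for uniformly distributed charge had been treated earlier in \cite{GNRo}. We prove the following.

\begin{theorem}\label{thm:main}
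Let $\alpha\in(0,3)$. There is $\overline Q=\overline Q(\alpha)>0$ such that, whenever $\lambda\ge0$, $m>0$ and $Q\le\overline Q\,m^{(3-\alpha)/6}$, the minimizers of \eqref{eq:main} are exactly the balls of volume $m$.
\end{theorem}

This is \cite[Theorem 1.4]{GNR}, without restriction on the exponent. In the arXiv version of that paper the theorem is stated for $\alpha\in[2,3)$, while the capacitary estimates quoted at the end of its proof concern $\alpha\in(0,2]$. One argument covers both ranges here. It rests on an inequality which holds for all competitors.

\begin{proposition}\label{prop:key}
There is a universal constant $C_0>0$ such that, for every $\alpha\in(0,3)$, every smooth set $E$ and every ball $B$ with $|B|=|E|$,
\begin{equation}\label{eq:key}
\Ia(B)-\Ia(E)\le C_0\,\Ia(B)\,\big(W(E)-4\pi\big).
\end{equation}
\end{proposition}

The difficulty is that a set with small deficit $\eps^2=W(E)-4\pi$ need not be a radial graph, so that expansions of the capacity around the ball do not apply to it. In \cite{GNR} this is overcome by regularizing the capacity, constructing minimizers through the parametrization of De Lellis and M\"uller \cite{DM}, and proving uniform $C^{1,\beta}$ estimates by the method of Simon \cite{Simon}. The conclusion then comes from Fuglede-type estimates \cite{GNR15,GNR22} and an inequality of R\"oger and Sch\"atzle \cite{RS}.

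We use instead that $\Ia$ decreases under inclusion, so that it is enough to \emph{enclose} $E$ in a good set. In Section \ref{sec:geom} we obtain from the support function of $E$ an enclosing radial graph, which is $O(\eps)$-close to the sphere in $W^{2,2}$ and whose mean radius is in excess by only $O(\eps^2)$. In Section \ref{sec:cap} we transplant radial functions to this graph. Their $L^2$ norms, and those of their Laplacians, grow at most by a factor $1+O(\eps^2)$. Interpolation then treats all $\alpha$ at once, with no computation on nonlocal kernels. Only textbook results are used without proof.

Several ingredients have a history. The use of the Gauss map on the convex hull is that of the classical proof of Willmore's inequality \cite{Will}. The idea of reading closeness to a sphere from Simon's monotonicity identity is due to Lamm and Sch\"atzle \cite[Proposition 2.2]{LS}. Lemma \ref{lem:close} is a variant of their estimates and of those in \cite{DM}, for which we give a short direct argument. The cancellation of linear terms in \eqref{eq:intq} is in the spirit of \cite{RS}. Transplantation to star-shaped sets goes back to P\'olya and Szeg\H o \cite{PS}, and the interpolation step is the $K$-method \cite{BL}.

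For $\alpha\le2$ other upper bounds on the capacity are available. When $\alpha=2$, \eqref{eq:key} also follows from \cite{RS} and an inequality which Bray and Miao \cite{BM} proved by inverse mean curvature flow. Moreover, for $\alpha\in(0,2]$ balls maximize the capacity at given mean width, by results of Szeg\H o and of Su, Sun and Xiong; see \cite[Corollary 5]{CL} and the discussion following it. These bounds do not cover $\alpha\in(2,3)$, and we do not use them.

\section{Sets with small Willmore energy}\label{sec:geom}

\subsection{Preliminaries on the first variation and the Gauss map}
Let $E$ be a smooth set, with boundary $\Sigma$, outer normal $\nu$ and principal curvatures $\kappa_1,\kappa_2$ (positive for balls). In this section $\|\cdot\|$ is the norm of $L^2(\Sigma)$. We set
\[
a=\frac{\kappa_1+\kappa_2}{2},\qquad p=x\cdot\nu,
\]
so that $W(E)=\|a\|^2$. The divergence theorem in $E$, and the formula $\int_\Sigma{\rm div}_\Sigma Z=2\int_\Sigma a\,Z\cdot\nu$ for constant $Z$ and for $Z=x$, give
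\begin{equation}\label{eq:mink}
\int_\Sigma p=3|E|,\qquad \int_\Sigma a\nu=0,\qquad \int_\Sigma ap=P(E).
\end{equation}
Now fix $y\in\Sigma$ and take $Z=(x-y)/|x-y|^2$. The function $k=Z\cdot\nu$ is bounded and ${\rm div}_\Sigma Z=2k^2$. We integrate over $\Sigma\cap\{|x-y|>r\}$ and let $r\to0$. The boundary term tends to $-2\pi$, so $\int_\Sigma k^2=\int_\Sigma ak-\pi$. Expanding $(a-2k)^2$, we obtain Simon's identity \cite{Simon}:
\begin{equation}\label{eq:simon}
\Big\|a-\frac{2(x-y)\cdot\nu}{|x-y|^2}\Big\|^2=W(E)-4\pi\qquad\text{for every }y\in\Sigma.
\end{equation}
In particular $W(E)\ge4\pi$, and from now on we write
\[
\eps=\sqrt{W(E)-4\pi}.
\]

Let $h(\xi)=\max_{x\in E}x\cdot\xi$ be the support function, which is convex and one-homogeneous on $\R^3$. If $\omega\in\bS$ and $x$ realizes $h(\omega)$, then $x\in\Sigma$, $\nu(x)=\omega$ and $\kappa_1(x),\kappa_2(x)\ge0$. Let $\Omega\subset\bS$ be the set of regular values of $\nu$ for which this point is unique, and call the point $X(\omega)$. Uniqueness holds wherever $h$ is differentiable, so $\Omega$ has full measure by the theorems of Rademacher and Sard.

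If $\omega$ is close to $\omega_0\in\Omega$, then by compactness $\omega$ is a regular value and all its maximizers are close to $X(\omega_0)$, where $\nu$ is a local diffeomorphism. Hence $\Omega$ is open, and $X$ is a $C^1$ diffeomorphism from $\Omega$ onto an open set $\Gamma\subset\Sigma$, with inverse $\nu$. On $\Gamma$ both curvatures are positive. On $\Omega$ we have $Dh=X$, so $D^2h$ has eigenvalues $0,1/\kappa_1,1/\kappa_2$. Therefore
\begin{equation}\label{eq:h}
h=p\circ X,\qquad \DS h+2h=\Big(\frac1{\kappa_1}+\frac1{\kappa_2}\Big)\circ X\ge\frac{2}{a\circ X}\qquad\text{in }\Omega.
\end{equation}
Finally, let $q=\kappa_1\kappa_2/a$ on $\Gamma$ and $q=0$ on $\Sigma\setminus\Gamma$. On $\Gamma$ this is the harmonic mean of the curvatures, so $0<q\le a$ there. Since $aq$ is the Jacobian of $\nu$ on $\Gamma$,
\begin{equation}\label{eq:area}
\int_{\bS}\phi\circ X=\int_\Gamma\phi\,aq,\qquad\text{and in particular}\qquad\int_\Sigma aq=4\pi.
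\end{equation}
As $q^2\le aq$ on all of $\Sigma$, it follows that
\begin{equation}\label{eq:aq}
\|q\|^2\le4\pi,\qquad\|a-q\|^2\le\int_\Sigma(a^2-aq)=\eps^2.
\end{equation}

\subsection{Closeness to the sphere}
On the unit sphere $a=p=q=1$. We show that this remains true up to $O(\eps)$.

\begin{lemma}\label{lem:close}
Let $E$ be a smooth set with $|E|=|B_1|$ and $\eps\ll1$, translated so that $\int_\Sigma a^2x=0$. Then
\begin{equation}\label{eq:close}
\max_{x\in\Sigma}\big||x|-1\big|+\|a-1\|+\|p-1\|+\|q-1\|\les\eps.
\end{equation}
\end{lemma}

\begin{proof}
We dilate $E$ so that $\max_\Sigma|x|=1$, which does not change $\eps$, and restore the volume at the end. Then $|p|\le1$, and \eqref{eq:mink} gives $P(E)\le\|a\|P(E)^{1/2}$. Thus $P(E)\le\|a\|^2\les1$.

By \eqref{eq:simon}, for every $y\in\Sigma$ the function
\[
F_y=a|x-y|^2-2(x-y)\cdot\nu
\]
satisfies $\|F_y\|\le4\eps$. By \eqref{eq:mink} and the choice of the origin,
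\[
W(E)|y|^2+\int_\Sigma a^2|x|^2-2P(E)=\int_\Sigma aF_y=O(\eps).
\]
On the left, only the first term depends on $y$. Comparing with a point of $\Sigma$ of norm one, we get
\begin{equation}\label{eq:shell}
1-C\eps\le|y|\le1\qquad\text{for every }y\in\Sigma.
\end{equation}
Hence $|x-y|^2=2-2x\cdot y+O(\eps)$ for $x,y\in\Sigma$, and the bound on $F_y$ becomes
\begin{equation}\label{eq:affine}
\|a-p+y\cdot(\nu-ax)\|\les\eps.
\end{equation}
The left-hand side is convex in $y$, so \eqref{eq:affine} holds for all $y$ in the convex hull of $\Sigma$. This hull contains $E$. It also contains the origin, which is a barycenter of $\Sigma$. Taking $y=0$ and recalling \eqref{eq:aq}, we find
\begin{equation}\label{eq:apq}
\|a-p\|+\|a-q\|\les\eps.
\end{equation}
Since $q\ge0$ and $p\le1$, we deduce
\begin{equation}\label{eq:vol}
4\pi\ge3|E|=\int_\Sigma p\ge\int_\Sigma q-C\eps\ge\int_\Sigma pq-C\eps\ge\int_\Sigma aq-C'\eps=4\pi-C'\eps.
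\end{equation}
Now $E\subset B_1$, so $B_{1/2}$ meets $E$ by \eqref{eq:vol}. It does not meet $\Sigma$ by \eqref{eq:shell}, and hence $B_{1/2}\subset E$. We may then take $y=e_i/2$, $i=1,2,3$, in \eqref{eq:affine}, which gives $\|\nu-ax\|\les\eps$. Using $q\ge0$ once more,
\[
|1-q|\le|\nu-qx|+q(1-|x|)\le|\nu-ax|+|a-q|+C\eps q,
\]
so that $\|q-1\|\les\eps$. Together with \eqref{eq:shell} and \eqref{eq:apq}, this is \eqref{eq:close} for the dilated set. By \eqref{eq:vol}, the dilation which restores the volume has ratio $1+O(\eps)$. Since $P(E)\les1$, it preserves \eqref{eq:close}.
\end{proof}

\subsection{An enclosing radial graph}
For a positive continuous function $\rho$ on $\bS$ we set
\[
E_\rho=\{r\omega\,:\,\omega\in\bS,\ 0\le r\le\rho(\omega)\}.
\]
Recall that $W^{2,2}(\bS)$ embeds in $C^0(\bS)$ and in $W^{1,4}(\bS)$. The set $E_h$ contains $E$, but $h$ need not belong to $W^{2,2}$. The point of the next proof is that the uncontrolled part of $\DS h$ is a nonnegative measure of mass $O(\eps^2)$, which can be removed by increasing $h$.

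\begin{proposition}\label{prop:envelope}
Let $E$ be as in Lemma \ref{lem:close}. There is a positive $\rho\in W^{2,2}(\bS)$ such that
\[
E\subset E_\rho,\qquad\|\rho-1\|_{W^{2,2}(\bS)}\les\eps,\qquad|\av\rho-1|\les\eps^2.
\]
\end{proposition}

\begin{proof}
Let $f=2(1/a-p)\circ X$, which is defined almost everywhere on $\bS$. By Lemma \ref{lem:close} we have $|p|\le2$, and so $\|1-ap\|\le\|1-p\|+2\|1-a\|\les\eps$. Moreover $\int_\Sigma(1-ap)=0$ by \eqref{eq:mink}. Thus \eqref{eq:area} gives
\begin{equation}\label{eq:f}
\int_{\bS}f^2=4\int_\Gamma\frac qa(1-ap)^2\les\eps^2,\qquad
\int_{\bS}f=2\int_\Sigma(q-1)(1-ap)=O(\eps^2).
\end{equation}
Next, the identities $\int_\Sigma a^2=4\pi+\eps^2$, $\int_\Sigma p=\int_\Sigma aq=4\pi$ and $\int_\Sigma(1-ap)=0$ yield
\begin{equation}\label{eq:intq}
3\Big(\int_\Sigma q-4\pi\Big)+\eps^2=\int_\Sigma(a-1)(a+p+1-3q)=O(\eps^2),
\end{equation}
because both factors are $O(\eps)$ in $L^2(\Sigma)$. Therefore
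\begin{equation}\label{eq:meanh}
\int_{\bS}h=\int_\Sigma paq=\int_\Sigma q-\frac12\int_{\bS}f=4\pi+O(\eps^2).
\end{equation}

Since $h$ is convex and one-homogeneous, the distribution $\DS h+2h$ is a nonnegative measure on $\bS$. As $\Omega$ is open and has full measure, \eqref{eq:h} shows that
\[
\sigma=\DS h-f
\]
is a nonnegative measure as well. Its mass is $-\int_{\bS}f\les\eps^2$. The Green function $G(\omega,\omega')=\frac1{2\pi}\log\frac{2}{|\omega-\omega'|}$ is nonnegative and integrable, and satisfies $\DS G(\cdot,\omega')=\frac1{4\pi}-\delta_{\omega'}$. We define
\[
\rho=h+\int_{\bS}G(\cdot,\omega')\,d\sigma(\omega').
\]
Then $\av\rho=1+O(\eps^2)$ by \eqref{eq:meanh}, and $\DS\rho=f-\av f$. By \eqref{eq:f} and the $L^2$ estimate for the Laplacian, $\|\rho-1\|_{W^{2,2}(\bS)}\les\eps$. The continuous representative of $\rho$ is thus positive, and it satisfies $\rho\ge h$ everywhere. Finally, if $r\omega\in E$ with $r\ge0$ and $\omega\in\bS$, then $r\le h(\omega)\le\rho(\omega)$.
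\end{proof}

\section{The capacitary functional}\label{sec:cap}

In this section $\|\cdot\|$ is the norm of $L^2(\R^3)$ and $\mathcal S$ is the space of real Schwartz functions. With the unitary Fourier transform, we set
\[
[u]_\alpha^2=\int_{\R^3}|\xi|^\alpha|\hat u(\xi)|^2\,d\xi.
\]
We use the classical dual description of the capacity. There is $c_\alpha>0$ such that, for every compact set $K$ with nonempty interior,
\begin{equation}\label{eq:dual}
\Ia(K)^{1/2}=c_\alpha\sup\Big\{\min_Ku\,:\,u\in\mathcal S,\ [u]_\alpha\le1\Big\}.
\end{equation}
Indeed $I_\alpha(\mu)=c_\alpha^2\int|\xi|^{-\alpha}|\hat\mu|^2$ by \cite[Lemma 12.12]{Mat}, so $I_\alpha(\mu)^{1/2}$ is the supremum of $c_\alpha\int u\,d\mu$ over the same convex set of functions $u$. This pairing is bilinear and separately continuous, and the probability measures on $K$ form a weakly-$*$ compact convex set. By the minimax theorem \cite{Sion} we may exchange the minimum in $\mu$ with the supremum in $u$, which gives \eqref{eq:dual}.

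The norm of $W^{2,2}(\R^3)$ controls both $\sup|u|$ and $[u]_\alpha$, so by density \eqref{eq:dual} also holds with $W^{2,2}(\R^3)$ in place of $\mathcal S$. For $K=B_1$ it is enough to consider radial $u\in\mathcal S$, since averaging over rotations neither increases $[u]_\alpha$ nor decreases $\min_{B_1}u$.

\begin{proposition}\label{prop:cap}
Let $0\le\eta\ll1$, and let $\rho$ satisfy $\|\rho-1\|_{W^{2,2}(\bS)}\le\eta$ and $|\av\rho-1|\le\eta^2$. Then, for every $\alpha\in(0,3)$,
\[
\Ia(B_1)\le(1+C\eta^2)\,\Ia(E_\rho).
\]
\end{proposition}

\begin{proof}
For a radial function $u(x)=U(|x|)$ we define
\[
Tu(r\omega)=U\big(r/\rho(\omega)\big).
\]
The map $T$ is linear and multiplicative. For integrable radial $u$ and $\phi\in L^1(\bS)$, polar coordinates give
\begin{equation}\label{eq:polar}
\int_{\R^3}\phi(x/|x|)\,Tu(x)\,dx=\av{\rho^3\phi}\int_{\R^3}u.
\end{equation}
We claim that, with $M=1+C\eta^2$,
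\begin{equation}\label{eq:ends}
\|Tu\|^2\le M\|u\|^2\quad\text{and}\quad\|\Delta Tu\|^2\le M\|\Delta u\|^2\qquad\text{for all radial }u\in\mathcal S.
\end{equation}
By the Sobolev embedding, $\|\rho-1\|_{L^\infty}+\|\nabla\rho\|_{L^4}\les\eta$. Taylor's formula and the assumption on $\av\rho$ then show that $\av{\rho^3}$ and $\av{\rho^{-1}}$ are both $1+O(\eta^2)$. In view of \eqref{eq:polar}, this proves the first inequality.

For the second, note that the function $t(r\omega)=r/\rho(\omega)$ satisfies
\[
|Dt|^2=b,\qquad t\Delta t=2b-\rho^{-3}\DS\rho,\qquad\text{where }b=\rho^{-2}+\rho^{-4}|\nabla\rho|^2.
\]
Away from the origin $t$ is locally in $W^{2,2}\cap W^{1,4}$. Setting $w(x)=U'(|x|)/|x|$, we get from the chain rule
\[
\Delta Tu=b\,T(\Delta u)-\rho^{-3}(\DS\rho)\,Tw.
\]
This identity holds in distributions on all of $\R^3$: since $Tu$ is bounded, cutting off a test function in $B_r$ produces an error which vanishes as $r\to0$. Squaring and using \eqref{eq:polar},
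\[
\|\Delta Tu\|^2=\av{\rho^3b^2}\,\|\Delta u\|^2-2\av{b\,\DS\rho}\int_{\R^3}w\,\Delta u+\av{\rho^{-3}(\DS\rho)^2}\,\|w\|^2.
\]
Since $\|\nabla\rho\|_{L^4}+\|b-1\|_{L^2}+\|\DS\rho\|_{L^2}\les\eta$, the three coefficients satisfy
\begin{gather*}
\av{\rho^3b^2}=\av{\rho^{-1}}+O(\eta^2)=1+O(\eta^2),\\
\av{b\,\DS\rho}=\av{(b-1)\DS\rho}=O(\eta^2),\qquad\av{\rho^{-3}(\DS\rho)^2}=O(\eta^2).
\end{gather*}
Moreover $w(x)$ is an eigenvalue of $D^2u(x)$, so $\|w\|\le\|D^2u\|=\|\Delta u\|$. This proves \eqref{eq:ends}, and in particular $Tu\in W^{2,2}(\R^3)$.

We now interpolate. For $s>0$ and $u\in W^{2,2}(\R^3)$ let
\[
J_s(u)=\min_{v\in W^{2,2}(\R^3)}\big(\|u-v\|^2+s\|\Delta v\|^2\big)=\int_{\R^3}\frac{s|\xi|^4}{1+s|\xi|^4}\,|\hat u|^2\,d\xi,
\]
the minimum being attained at $\hat v=\hat u/(1+s|\xi|^4)$. If $u$ is a radial Schwartz function, so is this $v$. Using $Tv$ as a competitor, we obtain from \eqref{eq:ends}
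\[
J_s(Tu)\le\|T(u-v)\|^2+s\|\Delta Tv\|^2\le MJ_s(u).
\]
On the other hand, for every $u\in W^{2,2}(\R^3)$,
\[
\int_0^\infty J_s(u)\,\frac{ds}{s^{1+\alpha/4}}=[u]_\alpha^2\int_0^\infty\frac{s^{-\alpha/4}}{1+s}\,ds,
\]
and the last integral is finite. Hence $[Tu]_\alpha^2\le M[u]_\alpha^2$ for all radial $u\in\mathcal S$. Since $\min_{E_\rho}Tu=\min_{B_1}u$, testing \eqref{eq:dual} for $E_\rho$ with $M^{-1/2}Tu$ gives $\Ia(B_1)\le M\,\Ia(E_\rho)$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Since $W(rE)=W(E)$ and $\Ia(rE)=r^{\alpha-3}\Ia(E)$, we may assume that $B=B_1$. Let $\eps_0>0$ be a small universal constant. If $\eps>\eps_0$, then \eqref{eq:key} holds as soon as $C_0\ge\eps_0^{-2}$, because $\Ia(E)\ge0$. If $\eps\le\eps_0$, we translate $E$ as in Lemma \ref{lem:close}, take $\rho$ from Proposition \ref{prop:envelope}, and apply Proposition \ref{prop:cap} with $\eta$ a universal multiple of $\eps$. As $E\subset E_\rho$,
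\[
\Ia(E)\ge\Ia(E_\rho)\ge(1-C\eps^2)\,\Ia(B_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be a ball of volume $m$, so that $\Ia(B)=(|B_1|/m)^{(3-\alpha)/3}\Ia(B_1)$. We choose
\[
\overline Q=\big(2C_0\,|B_1|^{(3-\alpha)/3}\,\Ia(B_1)\big)^{-1/2}.
\]
The assumption on $Q$ then reads $C_0Q^2\Ia(B)\le1/2$. For every smooth set $E$ of volume $m$, the isoperimetric inequality and \eqref{eq:key} give
\begin{equation}\label{eq:final}
\F_{\lambda,Q}(E)-\F_{\lambda,Q}(B)\ge\big(1-C_0Q^2\Ia(B)\big)\big(W(E)-4\pi\big)\ge\frac12\big(W(E)-4\pi\big)\ge0.
\end{equation}
Thus $B$ is a minimizer, and every minimizer $E$ has $\eps=0$. After scaling to $m=|B_1|$ and translating, Proposition \ref{prop:envelope} then gives $E\subset B_1$. Since $E$ is closed and $|E|=|B_1|$, we conclude that $E=B_1$.
\end{proof}

\begin{remark}
By \eqref{eq:final}, $\eps\to0$ along every minimizing sequence. By Lemma \ref{lem:close} and the volume constraint, the sets and their boundaries then converge in the Hausdorff distance, up to translations, to $B$ and $\partial B$. Hence no new minimizers appear if one also admits, as in \cite{GNR}, sets which are limits of smooth sets in the Hausdorff sense and in energy.
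\end{remark}

\end{document}
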